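# Sign Rule and Confinement of Crackions in the Spin-1 Bilinear-Biquadratic Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study triplet bonds (*crackions*) in the exact ground state of the $S=1$ chain ${\cal H}=\sum_j[\mathbf S_j\cdot\mathbf S_{j+1}+\beta(\mathbf S_j\cdot\mathbf S_{j+1})^2]$. We find a basis in which the Hamiltonian has nonpositive off-diagonal elements precisely when $\beta\le1/3$. It yields a sign rule for crackion pairs at every distance. It also extends the Marshall-Lieb-Mattis determination of the ground-state spin from $\beta\le0$ to the optimal range $\beta<1/3$. Above $1/3$ the nearest pairs are suppressed instead of enhanced, but the crackions are not thereby set free. For $|\beta-1/3|\le1/75$ we prove exponential confinement of crackions, a gap of at least $1/10$, and a string order parameter of at least $0.40$, uniformly in the length of a chain terminated by spins $1/2$.

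## I. INTRODUCTION

Haldane's prediction [1] of a gap in integer-spin antiferromagnets is best understood through the $S=1$ Hamiltonian

$$
{\cal H}=\sum_j\left[\mathbf S_j\cdot\mathbf S_{j+1}+\beta(\mathbf S_j\cdot\mathbf S_{j+1})^2\right],\tag{1.1}
$$

whose Haldane phase is believed to fill the interval $-1<\beta<1$. At $\beta=1/3$, Affleck, Kennedy, Lieb, and Tasaki (AKLT) [2] proved that the ground state is a gapped valence-bond solid (VBS). Its hidden order [3,4] is measured by

$$
O_{\rm string}=\liminf_{j-i\to\infty}\Big\langle-S_i^z\prod_{i<k<j}e^{{\rm i}\pi S_k^z}\,S_j^z\Big\rangle ,\tag{1.2}
$$

which equals $4/9$ there. A valence bond promoted to a triplet, called a crackion, acts as a domain wall in this order [5].

Yamamoto [6] examined a trial state with two crackions at a variable distance. He found that they bind at $\beta<1/3$. At $\beta>1/3$ they repel at short range and separate in long chains, and he proposed this unbinding as the way in which the Haldane phase breaks down toward $\beta=1$. A single pair does not change the energy per site of a long chain, however, so the calculation leaves open what the true ground state does. Numerical work shows that the AKLT point is indeed a threshold. Beyond it the correlations become incommensurate [7] and the edge singlet and triplet lose their regular alternation with the chain length [8], although the gap and the string order appear to survive.

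Which parts of the variational picture are exact? We show that the threshold and the short-range repulsion are exact. The threshold comes from a Perron-Frobenius structure that holds for all $\beta\le1/3$, including the region $0<\beta\le1/3$ where the usual Marshall-sign argument fails. We then solve for a ground state with a finite density of fluctuations and show that crackions remain confined in an explicit interval on both sides of the AKLT point. No numerical simulation is used.

## II. EXACT WAVE FUNCTION

The rigorous results closest to ours are the following.

- $\beta\le0$: The Marshall-Lieb-Mattis argument [9,10] fixes the spin and degeneracy of the ground state on open chains and even rings.
- $\beta=0$: A gap has been proved with computer assistance [11,12], and the gapped state is topologically nontrivial [13]. The gap proof rests on bond reflection positivity, which is lost at $\beta>0$.
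- $\beta<1$: Kennedy [14] removed the positive off-diagonal elements by a nonlocal transformation (see also Ref. [15]). The open chain then has at most four ground states, but the order of its singlet and triplet is left undecided.
- $\beta$ close to $1/3$: The gap is stable [16,17]. To our knowledge no numerical width has been established for this neighborhood.

We put $\delta=\beta-1/3$ and measure the bond energy from its VBS value,

$$
h_j=\mathbf S_j\cdot\mathbf S_{j+1}+\beta(\mathbf S_j\cdot\mathbf S_{j+1})^2+\tfrac43-2\beta=2\Pi_2+\delta(3\Pi_0-1),\tag{2.1}
$$

where $\Pi_S$ projects on bond spin $S$. In the Cartesian basis $|x\rangle,|y\rangle,|z\rangle$, with $S^c|a\rangle={\rm i}\sum_b\epsilon_{cab}|b\rangle$, this reads $h=1-\delta+X-(\frac23-\delta)Y$. Here $X$ exchanges the two sites and $Y=\sum_{a,b}|aa\rangle\langle bb|$. The rotations $R_c=e^{{\rm i}\pi S^c}$ are diagonal, and their entries satisfy $\sigma^c\sigma^a\sigma^c=R_c(a)\sigma^a$ for the Pauli matrices. We set $R_0=\sigma^0=1$.

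We first recall the Kennedy-Tasaki transformation [4,14]. Write

$$
\sigma^{a_1}\cdots\sigma^{a_L}=\zeta\,\sigma^c,\qquad|\zeta|=1,\quad c\in\{0,x,y,z\}.\tag{2.2}
$$

The *sector* $c$ specifies the eigenvalues of the global $\pi$ rotations, and $c=0$ is the invariant sector. We absorb $\zeta$ into the basis vector $|a_1\cdots a_L\rangle$. Exchanging unequal neighbors reverses $\zeta$, while $aa\to bb$ preserves it. The bond operator therefore becomes

$$
h=1-\delta-X+2\sum_a|aa\rangle\langle aa|-(\tfrac23-\delta)Y,\tag{2.3}
$$

which is invariant under all permutations of $x,y,z$. We keep the same symbol for it.

A ring is *twisted* by $g$ if its closing bond is conjugated by $R_g$ on site $L$. Since $2\zeta R_c(a_L)={\rm Tr}[\sigma^{a_1}\cdots\sigma^{a_{L-1}}\sigma^c\sigma^{a_L}]$, the closing bond in sector $c$ becomes Eq. (2.3) conjugated by $R_gR_c$.

Let ${\cal E}_c$ be the lowest eigenvalue in sector $c$ of the sum of the operators (2.3), taken over an open chain or over a ring without conjugation. At $\beta<1$ the off-diagonal elements are nonpositive. They connect each sector, because a sector is fixed by the parities of the numbers of $x$, $y$, and $z$. Hence ${\cal E}_c$ has a unique positive eigenvector $\xi_c$.

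The uniform superposition in sector $c$ is the VBS state $\sum{\rm Tr}[\sigma^{a_1}\cdots\sigma^{a_L}\sigma^c]|a_1\cdots a_L\rangle$, and it overlaps $\xi_c$. Thus $\xi_0$ is the lowest singlet, and on an open chain $\xi_x,\xi_y,\xi_z$ form the lowest triplet.

Our new ingredient is a second change of basis. With $\omega=e^{2\pi{\rm i}/3}$, let

$$
|\varphi\rangle=\frac{|x\rangle+|y\rangle+|z\rangle}{\sqrt3},\qquad
|\pm\rangle=-\frac{|x\rangle+\omega^{\pm1}|y\rangle+\omega^{\mp1}|z\rangle}{\sqrt3}.\tag{2.4}
$$

These states carry charges $0,\pm1$ modulo 3 under the cyclic permutation of $x,y,z$. They are not $S^z$ eigenstates. We call a site in the range of $P=1-|\varphi\rangle\langle\varphi|$ *occupied*. In the bases $(\varphi\varphi,+-,-+)$ and $(\pm\varphi,\varphi\pm,\mp\mp)$, Eq. (2.3) consists of the blocks

$$
\begin{pmatrix}0&\delta&\delta\\ \delta&1&\delta-1\\ \delta&\delta-1&1\end{pmatrix},\qquad
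\begin{pmatrix}\frac53-\delta&-\frac13&-\frac23\\ -\frac13&\frac53-\delta&-\frac23\\ -\frac23&-\frac23&\frac23-\delta\end{pmatrix}.\tag{2.5}
$$

*All the off-diagonal elements are nonpositive if and only if $\beta\le1/3$.*

Put $\kappa=\frac53-\delta$, $\alpha=\sqrt5/3$, and $|d\rangle=|{+-}\rangle+|{-+}\rangle$. Define the isometry $J|\pm\rangle=-(|\varphi\pm\rangle+2|{\mp\mp}\rangle)/\sqrt5$, and let $J'$ be its mirror image. Equation (2.5) gives

$$
h|\varphi\varphi\rangle=\delta|d\rangle,\qquad h|{\pm\varphi}\rangle=\kappa|{\pm\varphi}\rangle+\alpha J|\pm\rangle,\qquad h\ge-|\delta|+\tfrac13JJ^\dagger ,\tag{2.6}
$$

where the inequality holds for expectation values in states whose second site is occupied.

We shall also terminate the chain with spins $1/2$, as in Ref. [18]:

$$
{\cal H}_{\rm cap}=\sum_{j=1}^{L-1}h_j+\frac{2\kappa}3\left(2+\mathbf s_0\cdot\mathbf S_1+\mathbf S_L\cdot\mathbf s_{L+1}\right).\tag{2.7}
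$$

Each end term is $\kappa$ times a projector on spin $3/2$. Represent the two end spins by a $2\times2$ matrix $M$, with $s_0^cM=\sigma^cM/2$ and $s_{L+1}^cM=-M\sigma^c/2$. In the orthogonal basis $|a_1\cdots a_L\rangle\otimes\sigma^g\sigma^{a_1}\cdots\sigma^{a_L}$, the label $g$ is conserved, and the Pauli algebra turns Eq. (2.7) into

$$
H^g=\sum_jh_j+\kappa(R_gPR_g)_1+\kappa P_L ,\tag{2.8}
$$

with $h_j$ given by Eq. (2.3). The operator in Eq. (1.2) becomes $Q_iQ_j$, where $Q=|x\rangle\langle y|+|y\rangle\langle x|$.

At $\beta<1$, $H^0$ is irreducible and has nonpositive off-diagonal elements in the Cartesian basis. The other blocks differ from it only by off-diagonal signs. Hence, for any positive end coupling, the lowest energy is attained by the positive ground state of $H^0$. This state is invariant under reflection and under permutations of $x,y,z$.

Two crackions of flavor $c$ at distance $l$ are created by inserting $\sigma^c$ on two bonds of the VBS. This amounts to applying $R_c$ to the $l$ sites between them. Summing over $c=x,y,z$ gives the singlet pair of Ref. [6]. Let $\psi$ be $\xi_0$ on a ring, or the ground state of $H^0$, normalized by $\langle\varphi\cdots\varphi|\psi\rangle=1$. Its two-crackion amplitude is

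$$
C(l)=\frac{\langle{\rm VBS}|\prod_{k=i+1}^{i+l}(R_x)_k|\psi\rangle}{\langle{\rm VBS}|\psi\rangle}
=\langle\varphi\cdots\varphi\,(R_x\varphi)^{\otimes l}\,\varphi\cdots\varphi|\psi\rangle .\tag{2.9}
$$

In the infinite VBS itself, $C(l)=(-1/3)^l$. We note that

$$
-3R_x|\varphi\rangle=|\varphi\rangle+2|+\rangle+2|-\rangle .\tag{2.10}
$$

Finally we expand the ground state of $H^0$ in clusters. The idea of solving the eigenvalue equation for cluster amplitudes goes back to Kirkwood and Thomas [19]. Our clusters are vector-valued Boolean cumulants [20].

For an interval $I$, let $\Psi_I$ be $\psi$ contracted with $\varphi$ outside $I$. Families of vectors indexed by intervals are multiplied by the rule $(AB)_{[i,j]}=\sum_kA_{[i,k]}\otimes B_{[k+1,j]}$, with the unit supported on empty intervals. Define $T$ and $t$ by

$$
\Psi=(1-T)^{-1},\qquad T=\varphi+t .\tag{2.11}
$$

By permutation symmetry $t$ vanishes on single sites and is proportional to $d$ on two sites. Contracting $\Psi=1+T\Psi=1+\Psi T$ with $\varphi$ at an end shows that both end sites of each $t_I$ are occupied. Thus $\psi$ is a sum over arbitrary numbers of disjoint clusters.

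The ground-state energy is $\sum_je_j$, where $e_j=\delta\langle d|t_{[j,j+1]}\rangle$ and $e_0=e_L=0$. For $I=[i,j]$ define

$$
K_I=\sum_{k=i}^{j-1}(h_k-e_k)+\kappa P_i+\kappa P_j,\qquad
r_I=\sum_{k>j}\langle\varphi^{\otimes(j,k]}|h_{k-1}|t_{[i,k]}\rangle-e_jT_I ,\tag{2.12}
$$

and let $r'$ be the mirror image of $r$. Symmetry gives $r_{[i,i]}=0$, and the first site of $r_I$ is occupied.

Contract the eigenvalue equation with $\varphi$ outside $I$. Apart from the term $\kappa P_j$, a bond $(k-1,k)$ with $k>j$ contributes only when a cluster ends at $k$. A cluster starting to the right of $I$ must then be $[k-1,k]$, and it contributes $e_{k-1}\Psi_I$. Clusters starting inside $I$ contribute $(\Psi r)_I+e_j\Psi_I$. Treating the left side in the same way, we obtain

$$
K\Psi=-\Psi r-r'\Psi .\tag{2.13}
$$

Let $A\circ B$ denote the product with $h_k-\kappa P_k-\kappa P_{k+1}-e_k$ applied at the junction $(k,k+1)$. Then $K(AB)=(KA)B+A(KB)+A\circ B$, and so $K\Psi=\Psi(KT+T\circ T)\Psi$. We multiply Eq. (2.13) by $1-T$ on both sides and project on occupied end sites. The result is

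$$
P_iP_jK_It_I+\alpha Jt_{[i,j-1]}+\alpha J't_{[i+1,j]}+P_jr_I+P_ir'_I
=(rt+tr'-t\circ t)_I-\delta\,d_I ,\tag{2.14}
$$

where $d_I=d$ for two-site intervals and $d_I=0$ otherwise. This equation is exact.

## III. RESULTS

We begin with the region below the AKLT point.

**(A)** *Let $\beta<1/3$.*

1. *The ground state of an open chain is a unique singlet for even $L$ and a unique triplet for odd $L$.*
2. *An even ring with $L\ge4$ has a unique ground state, which is a singlet.*
3. *An odd ring with $L\ge3$, twisted by $g\neq0$, has a unique ground state. It lies in the sector $c=g$, as does the twisted VBS state.*
4. *On an even ring, $(-3)^lC(l)$ equals $1$ at $l=1$ and is strictly increasing and strictly convex for $1\le l<L$.*

Consider the neutral subspace, of total charge zero modulo 3. According to Eq. (2.5), occupied sites can hop, equal charges can fuse, and opposite charges can annihilate when $\delta<0$. Every neutral configuration is therefore connected to $\varphi\cdots\varphi$. By the Perron-Frobenius theorem the lowest neutral state $\xi$ is unique, and all its neutral components in the basis (2.4) are positive. Equation (2.10) then implies

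$$
(-1)^L\,\frac{\langle(R_x\varphi)^{\otimes L}|\xi\rangle}{\langle\varphi^{\otimes L}|\xi\rangle}>0 .\tag{3.1}
$$

Both $\xi_0$ and $\xi_x+\xi_y+\xi_z$ are neutral, and one of them is a ground state. So $\xi$ is one of these two, and the other lies strictly higher. The ratio in Eq. (3.1) is $1$ for the former and $-1/3$ for the latter. We conclude that

$$
(-1)^L({\cal E}_x-{\cal E}_0)>0\qquad(\beta<1/3)\tag{3.2}
$$

for both open chains and rings. This proves part 1. The range is optimal, since the singlet and triplet are degenerate at $\beta=1/3$ for every $L\geq2$.

In sector $c$, the ring with twist $g$ differs from the operator defining ${\cal E}_c$ only by off-diagonal signs. Its lowest energy is therefore at least ${\cal E}_c$, with equality for $g=c$. Together with Eq. (3.2), this proves part 2 and excludes $c=0$ in part 3.

For $c\notin\{0,g\}$, equality would require the extra signs to multiply to $+1$ along every closed sequence of moves. Let $b$ be the third label, so that $R_gR_c=R_b$. Start from $cc\cdots c$, which lies in sector $c$ for odd $L$. Change sites 2 and 3 to $bb$, carry the second $b$ around the ring to site 1, and change sites 1 and 2 back. The closing bond is used once, with sign $R_b(b)R_b(c)=-1$. This proves part 3. A level crossing in the twisted ring is a standard signal of leaving the Haldane phase [21], and we see that on odd rings none occurs below $\beta=1/3$.

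For part 4, Eqs. (2.9) and (2.10) give

$$
(-3)^lC(l)=\sum_s2^{|s|}\psi(s),\tag{3.3}
$$

where $s$ runs over the neutral configurations whose $|s|$ occupied sites all lie between the crackions. Every term is positive. The first difference in $l$ collects the terms with one specified end site occupied, and the second difference collects those with both occupied. This completes the proof. The proofs of parts 1–3 also allow arbitrary positive bond strengths and bond-dependent $\beta_j<1/3$.

We next follow the pairs at distance 2 through the threshold.

**(B)** *For the lowest singlet of an even ring, $C(2)$ is nonincreasing in $\beta$ throughout $\beta<1$. For large $L$, $C(2)-1/9$ is bounded away from zero at each $\beta\ne1/3$. It is positive for $\beta<1/3$ and negative for $1/3<\beta<1$.*

Let $f$ be the amplitude of one adjacent pair $+-$. Contracting the eigenvalue equation with $\varphi^{\otimes L}$ gives ${\cal E}_0=2\delta fL$. Equation (3.3) then becomes

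$$
C(2)=\frac{1+8f}9=\frac19+\frac{4{\cal E}_0}{9\delta L}.\tag{3.4}
$$

Since ${\cal E}_0$ is concave in $\delta$ and vanishes at $\delta=0$, the ratio ${\cal E}_0/\delta$ is nonincreasing. A product of states $\varphi\varphi+\theta d$ on alternate bonds has energy $2\delta\theta+O(\theta^2)$ per site. For small $\theta$ its overlaps with its three rotated images are exponentially small in $L$, so projection on $c=0$ changes this energy negligibly. Choosing $\theta\delta<0$ keeps ${\cal E}_0/L$ below a negative constant, which proves (B).

We now show that this change of sign does not release the crackions.

**(C)** *Let $|\beta-1/3|\le1/75$. For every $L\ge2$, the chain (2.7) has a unique ground state with a gap of at least $1/10$, and $|C(l)|\le(5/6)^l$ wherever the pair is placed. Every infinite-volume limit of these states has $O_{\rm string}\ge0.40$.*

Throughout the proof we put $\mu=\sqrt2/75$, so that $\|\delta d\|\le\mu$. We also use $\kappa-|\delta|\ge1.64$ and $\kappa\le1.68$.

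The first task is to bound the energy inside a cluster with an error independent of its length. Let $E_n$ be the lowest energy of Eq. (2.7) for $n$ sites, and put $E_n=0$ for $n\le1$. Let $E'_n$ be the lowest energy with the end strength $\kappa$ replaced by $1$, and let $F_n$ be that of the free chain $\sum_{j<n}h_j$. Appending a site $\varphi$ shows that $E_n$ is nonincreasing. We claim that

$$
F_n\ge E_{n-4}-0.07 .\tag{3.5}
$$

Number the last three sites $1,2,3$, and replace sites 2 and 3 by a spin $1/2$ as follows. Measure whether their total spin $S_{23}$ is 2. If it is, substitute an unpolarized spin $1/2$. Otherwise identify their singlet and triplet with those of two spins $1/2$, and discard one of these. Let $\Lambda$ be the three-site operator giving the probability that site 1 and the new spin have total spin $3/2$.

The operator $h_1+h_2-\Lambda+2\delta$ is rotation invariant. Standard recoupling gives $0$ for total spin 0 and $10/3$ for total spin 3. For total spin 2 it gives the positive matrix

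$$
\begin{pmatrix}1/2&\sqrt3/2\\ \sqrt3/2&11/6\end{pmatrix}.
$$

For total spin 1, in the basis $S_{23}=0,1,2$, it gives

$$
2\mathbf v_2\mathbf v_2^{T}+3\delta\,\mathbf v_0\mathbf v_0^{T}-\mathbf v\mathbf v^{T}+{\rm diag}(3\delta,0,\tfrac43),\tag{3.6}
$$

$$
\mathbf v_0=\Big(\tfrac13,-\tfrac1{\sqrt3},\tfrac{\sqrt5}3\Big),\quad
\mathbf v_2=\Big(\tfrac{\sqrt5}3,\tfrac{\sqrt{15}}6,\tfrac16\Big),\quad
\mathbf v=\Big(\sqrt{\tfrac23},\tfrac1{\sqrt3},0\Big).
$$

Here $\mathbf v_0$ and $\mathbf v_2$ are the states with $S_{12}=0$ and $2$. The relative sign in $\mathbf v$ fixes the phase of our identification.

After adding $0.032-2\delta$ to Eq. (3.6), the leading principal minors are approximately $0.459,\ 0.0016,\ 0.0017$ at $\delta=-1/75$, and $0.494,\ 0.023,\ 0.028$ at $\delta=1/75$. The matrix is affine in $\delta$, so throughout the interval

$$
h_1+h_2\ge\Lambda-0.032 .\tag{3.7}
$$

Together with $h\ge-2|\delta|$, this proves Eq. (3.5) for $n\le4$. For $n\ge5$ we make the replacement at both ends and obtain $F_n\ge E'_m-0.064$, where $m=n-4$.

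It remains to compare $E'_m$ with $E_m$, and we may assume Eq. (3.5) for lengths below $n$. Decompose the normalized ground state belonging to $E'_m$ into components $\eta_k$ whose last occupied site is $k$. Symmetry gives $\eta_1=0$. Put $y_k=\|\eta_k\|$ and $p_ky_k=\|J^\dagger\eta_k\|$, where $J^\dagger$ acts on sites $k-1,k$ and $0\le p_k\le1$.

By the induction hypothesis, $F_{k-1}\ge E_m-0.07\ge E'_m-0.07$. Pairing the eigenvalue equation with $\eta_k$ and using Eq. (2.6), we find for $k\ge2$

$$
(A_k+\tfrac13p_k^2)\,y_k\le\alpha y_{k-1}+\alpha p_{k+1}y_{k+1}+\mu\sum_{k'\ge k+2}y_{k'}+\mu ,\tag{3.8}
$$

with $A_k=1.57$ for $k<m$ and $A_m=0.916$. The four terms on the right describe growth, shrinkage, pair annihilation, and pair creation.

Multiply Eq. (3.8) by $\lambda^{k-m}$ with $\lambda=9/5$, sum over $k$, and use

$$
\tfrac13p^2-\alpha p/\lambda\ge-5/(12\lambda^2).\tag{3.9}
$$

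For $k<m$ the net coefficient of $\lambda^{k-m}y_k$ exceeds $1.57-0.129-1.342-0.014>0$. That of $y_m$ exceeds $0.77$, and the source terms add up to at most $9\mu/4$. Hence $y_m^2<0.004$. Using this state as a trial state for $E_m$ gives $E_m\le E'_m+2(\kappa-1)y_m^2\le E'_m+0.006$, which proves Eq. (3.5).

The second task is to bound the clusters. With $\rho=6/5$, we introduce the submultiplicative norm

$$
|A|=\max_i\sum_{j\ge i}\rho^{\,j-i+1}\|A_{[i,j]}\| .
$$

The clusters depend continuously on $\delta$ and vanish at $\delta=0$. To prove $|t|<0.055$ on the whole interval, it is therefore enough to derive it from the assumption $|t|\le0.055$.

Put $u_{ij}=\|t_{[i,j]}\|$. Let $p_{ij}u_{ij}$ and $p'_{ij}u_{ij}$ be the norms of $J^\dagger t_{[i,j]}$ and $J'^\dagger t_{[i,j]}$. The assumption gives $|e_j|\le\mu|t|/\rho^2<0.0008$. From Eqs. (2.6) and (2.12),

$$
\begin{aligned}
\|r_{[i,j]}\|&\le\alpha u_{i,j+1}+\mu\sum_{k\ge j+2}u_{ik}+|e_j|u_{ij},\\
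\|P_jr_{[i,j]}\|&\le\alpha p_{i,j+1}u_{i,j+1}+\mu\sum_{k\ge j+2}q_{ijk}u_{ik}+|e_j|u_{ij}.
\end{aligned}\tag{3.10}
$$

Here $q_{ijk}\geq0$ and $\sum_jq_{ijk}^2\le1$, because different $j$ select orthogonal components of $\langle d|t_{[i,k]}\rangle$, namely those with last occupied site $j$. The first line and its mirror image give $|r|,|r'|\le0.701|t|$.

Permutations act irreducibly on the occupied states, so an end site of $t_I$ has reduced state $P/2$. At $\delta=0$ the mean of $(h-2\kappa)^2$ over two occupied sites is $65/9$, by Eq. (2.5). The junction operator therefore multiplies norms by at most $\sqrt{65}/3+4|\delta|+0.0008<2.75$. By Schur's lemma this remains true when one of the two factors is an arbitrary vector with an occupied end. Thus $N=rt+tr'-t\circ t$ satisfies

$$
|N|\le4.16\,|t|^2 .\tag{3.11}
$$

Next put $\Theta=\max_k\sum_{I\ni k}\|t_I\|$, so that $\Theta\le7|t|/\rho^2<0.268$. The terms of $\Psi_{[i,j]}$ in which no cluster covers $k$ add up to $\Psi_{[i,k-1]}\otimes\varphi\otimes\Psi_{[k+1,j]}$. Since $\|\Psi_I\|$ is nondecreasing in $I$, the remaining terms have at most $\Theta$ times the norm of this vector. The sine of the angle between it and $\Psi_{[i,j]}$ is then at most $\Theta$, and so

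$$
\|P_k\Psi_I\|\le\Theta\|\Psi_I\| .\tag{3.12}
$$

The first site of each $r_I$ is occupied. Equations (2.13) and (3.12), with reflection symmetry, therefore bound the modulus of the normalized expectation of $K$ in $\Psi_{[1,k]}$ or $\Psi_{[k,L]}$ by $0.701\,\Theta|t|/\rho^2<0.0072$.

For $I=[i,j]$ of length $n\geq3$, take a trial state consisting of $\Psi_{[1,i-1]}$, a site $\varphi$, the ground state belonging to $E_{n-2}$, another $\varphi$, and $\Psi_{[j+1,L]}$. Its energy is the sum of the energies of the three pieces, and it is at least $\sum_ke_k$. Hence

$$
\sum_{k=i}^{j-1}e_k\le E_{n-2}+0.016 ,\tag{3.13}
$$

which also holds trivially for $n=2$. For $n\ge3$ and occupied end sites, Eqs. (2.6), (3.5), and (3.13) now give

$$
K_I\ge3.194+\tfrac13(JJ^\dagger+J'J'^\dagger).\tag{3.14}
$$

Pairing Eq. (2.14) with $t_I$, we obtain

$$
\begin{aligned}
\big(3.19+\tfrac13p_{ij}^2+\tfrac13p_{ij}'^2\big)u_{ij}&\le\alpha p_{ij}u_{i,j-1}+\alpha p'_{ij}u_{i+1,j}+G_{ij}[u]+\|N_I\|&&(n\ge3),\\
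3.31\,u_{ij}&\le\mu+G_{ij}[u]&&(n=2),
\end{aligned}\tag{3.15}
$$

where

$$
G_{ij}[u]=\alpha p_{i,j+1}u_{i,j+1}+\mu\sum_{k\ge j+2}q_{ijk}u_{ik}+\alpha u_{i-1,j}+\mu\sum_{k\le i-2}u_{kj}.
$$

The sequence $w_n=0.4\mu\,2^{2-n}$ satisfies the reversed inequalities with $N=0$, whatever the values of $p,p',q$. Indeed, the worst case is $p=p'=q=1$, where $3.19+\frac23>5\alpha+\mu$ and $0.4(3.31-\alpha-\mu)>1$. The excess $v_{ij}=\max(u_{ij}-w_n,0)$ therefore obeys Eq. (3.15) with the same coefficients and without the source $\mu$.

For $D=3.19+p^2/3$ we have $p'D/(D+p'^2/3)\le0.914$. Thus, for all $n\ge2$,

$$
(3.19+\tfrac13p_{ij}^2)\,v_{ij}\le\alpha v_{i,j-1}+0.914\,\alpha v_{i+1,j}+G_{ij}[v]+\|N_I\| .\tag{3.16}
$$

Multiply by $\rho^n$ and sum over $j$, at the value of $i$ for which $|v|$ is attained. The terms that move the right end cost, in units of $|v|$,

$$
\alpha\rho+\frac5{12\rho^2}+\frac{\mu}{\rho\sqrt{\rho^2-1}}<1.2076 ,\tag{3.17}
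$$

where we used Eq. (3.9) and the Schwarz inequality for $q$. Those that move the left end cost

$$
0.914\,\alpha\rho+\frac\alpha\rho+\frac{\mu}{\rho(\rho-1)}<1.5174 .
$$

It follows that $0.465|v|\le4.16|t|^2$, so $|v|<0.0271$. Since $\sum_n\rho^nw_n=1.44\mu<0.0272$, we arrive at

$$
|t|<0.0543 .\tag{3.18}
$$

This closes the continuity argument, uniformly in $L$.

Confinement follows at once. In Eq. (2.9) each factor $\varphi$ between the crackions contributes $-1/3$, and each cluster contributes at most its norm. Therefore

$$
\sum_{l\ge1}\rho^l|C(l)|\le\sum_{k\ge1}\big(\rho/3+|t|\big)^k<1 .\tag{3.19}
$$

For the gap, we expand an arbitrary vector as $\sum_{m=0}^L\chi_m\otimes\Psi_{[m+1,L]}$. Here $\chi_0$ is a number, and for $m\ge1$ the vector $\chi_m$ lives on $[1,m]$ and has its last site occupied. The expansion exists and is unique because it is triangular in the last occupied site. Define

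$$
\hat r_k=\sum_{m>k}\langle\varphi^{\otimes(k,m]}|h_{m-1}|\chi_m\rangle-e_k\chi_k,\qquad h_0=0 .
$$

Apply $H^0-E_L$, using the product rule for $K$ and Eq. (2.13). The term with $m=0$ is annihilated. Among the rest, the coefficients ending in $\varphi$ add up to $\hat r\varphi-(1-P)\hat r$, where $P$ acts on the last site and equals $1$ for $m=0$. With $\varphi\Psi=(1-t)\Psi-1$, we find that the components with $m\ge1$ are mapped to

$$
PK\chi+\alpha J\chi+P\hat r+\chi\circ t-\chi r'-\hat r\,t .\tag{3.20}
$$

In the block $H^g$ we must add $B=\kappa(R_gPR_g-P)_1$.

Suppose the vector is an eigenstate with excitation energy $\Delta$. We pair the $m$th equation with $\rho^m\chi_m/\|\chi_m\|$, sum over $m$, and collect the coefficient of each $\rho^m\|\chi_m\|$. Then $\Delta$ is at least the smallest of these coefficients. There are three cases.

- $m\ge2$: The left end term is nonnegative in every block. Equations (2.6), (3.5), and (3.13) bound the diagonal part below by $1.554+\frac13JJ^\dagger$. By Eqs. (3.10), (3.11), and (3.17), the coefficient exceeds $1.554-0.001-1.208-4.16|t|>0.11$.
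- $m=1$: The diagonal part is at least $10\kappa/9$. The operator $B$ also produces $\varphi$ with amplitude at most $\sqrt8\kappa/9$, which costs $\sqrt8\kappa(1+|t|)/(9\rho)$. With the same costs as before, the coefficient exceeds $0.2$.
- $m=0$, $g\ne0$: We have $B\psi=\frac89\kappa\psi+(PB\varphi)\Psi+(B-\frac89\kappa)t\Psi$. The coefficient exceeds $\kappa(\frac89-\frac{\sqrt8}9\rho-2|t|)>0.6$.

For $g=0$ we omit the equation with $m=0$, since any eigenstate independent of $\psi$ has a component with $m\ge1$. In every case $\Delta>1/10$.

Finally, the three permuted copies of $Q$ add up to $2-3P$. Symmetry and Eq. (3.12) give $\langle Q_k\rangle=\frac23-\langle P_k\rangle\ge\frac23-\Theta^2$, and we now know that

$$
\Theta\le\sum_nnw_n+7|v|/\rho^2<0.178 .
$$

In a unique gapped ground state of a bounded nearest-neighbor Hamiltonian, connected correlations decay exponentially, with constants depending only on the gap and the interaction bound [22]. Applying this to $H^0$, we obtain

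$$
O_{\rm string}\ge\big(\tfrac23-0.178^2\big)^2>0.40 ,\tag{3.21}
$$

which completes the proof of (C).

## IV. SUMMARY AND DISCUSSION

We have replaced the two-crackion trial state by the exact wave function. In the basis (2.4), the amplitude for creating a pair out of the VBS is $\beta-1/3$. Below the AKLT point its sign agrees with that of every other process, and crackion pairs are enhanced at every distance. The same positivity fixes the ground-state spin on the whole line joining the Heisenberg and AKLT points. Above the AKLT point the nearest pairs are increasingly suppressed, which is the exact counterpart of the short-range repulsion found in Ref. [6].

The unbinding found there does not occur just above $\beta=1/3$. Equation (2.10) suggests why the trial state behaves differently. A pair at fixed distance adds fluctuations to the VBS with one definite sign, and that sign becomes unfavorable at $\beta>1/3$. The true ground state reverses the sign and keeps its clusters short.

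Our results have two limits. The sign rule alone does not imply decay of $C(l)$ or a gap, since it also holds in the region $\beta<-1$, where dimerization is expected. The width $1/75$ reflects the losses in our estimates and has no physical meaning. Confinement on the whole interval up to $\beta=1$, and the mechanism by which it ends there, remain unproved.
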